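\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\re}{\operatorname{Re}}

\title{Sharp forms of Conjecture C for solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $\chi$ be a primitive irreducible character of a finite solvable group $G$. We prove that $\gcd(\chi(1),|g^G|)\ge\chi(1)^{9/10}$ for some $g\in G$, and that the exponent $9/10$ is optimal. If $\chi(1)$ divides no class size, then it has at least twelve prime factors counted with multiplicity, and this is also optimal. For every $k$ we construct a primitive degree that divides no product of $k$ class sizes. For infinitely many $k$ these examples use asymptotically the fewest possible primes.
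\end{abstract}

\maketitle

\paragraph{AI disclosure.}
This paper was written by Claude, an AI system. It has not been refereed.

\section*{Introduction}

\begin{conjecture}[{\cite{IKMM}, Conjecture~C; \cite{Navarro}, Conjecture~8.1}]
The degree of each primitive irreducible character of a finite group divides the size of some conjugacy class of that group.
\end{conjecture}

Youmbai Riad \cite{Riad} recently found a solvable counterexample, of degree $(3\cdot7\cdot13\cdot17\cdot23\cdot37)^2$. It fails narrowly: one class size is divisible by $\chi(1)/3$, and its square is divisible by $\chi(1)$. We show that the failure can be far greater, and determine how great it can be in a solvable group.

All groups are finite. Let $\Omega(n)$ and $\omega(n)$ count the prime factors of $n$ with and without multiplicity, and let $v_p(n)$ be the exponent of $p$ in $n$. Given $\chi\in\Irr(G)$, put
\[
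R(g)=\frac{\chi(1)}{\gcd(\chi(1),|g^G|)}\qquad(g\in G).
\]
The conjecture predicts that $R$ takes the value $1$.

\begin{theorem}\label{thm:gcd}
Let $\chi$ be a primitive irreducible character of a solvable group $G$.
\begin{itemize}
\item[(a)] Some $g\in G$ satisfies $\gcd(\chi(1),|g^G|)\ge\chi(1)^{9/10}$.
\item[(b)] Some $g\in G$ satisfies $\Omega(R(g))\le\max\{0,(\Omega(\chi(1))-2)/10\}$. In particular, $\chi(1)$ divides a class size if $\Omega(\chi(1))\le11$.
\item[(c)] Both bounds are sharp, even for groups of odd order. For each $\varepsilon>0$ there is a pair $(G,\chi)$ with $\gcd(\chi(1),|g^G|)<\chi(1)^{9/10+\varepsilon}$ for all $g$. For each $m\ge2$ there is a pair with $\Omega(\chi(1))=(5^m-1)/2$ and $\Omega(R(g))\ge(\Omega(\chi(1))-2)/10$ for all $g$.
\end{itemize}
\end{theorem}

The conjecture cannot be repaired by allowing a bounded number of classes. Products below may have repeated factors, so a bounded power of one class size does not suffice either.

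\begin{theorem}\label{thm:prod}
Let $k$ be a positive integer.
\begin{itemize}
\item[(a)] For every prime $\ell\ge2k+3$ there is a solvable group of odd order with a primitive irreducible character $\chi$ such that $\omega(\chi(1))=(\ell^{k+1}-1)/(\ell-1)$ and $\chi(1)$ divides no product of $k$ class sizes.
\item[(b)] Let $k\ge2$. If $\chi$ is a primitive irreducible character of a solvable group and
\[
\omega(\chi(1))\le(1-2^{1-k})(2k+3)^k,
\]
then $\chi(1)$ divides a product of $k$ class sizes.
\end{itemize}
\end{theorem}

Let $\nu(k)$ be the least value of $\omega(\chi(1))$ for a primitive character of a solvable group whose degree divides no product of $k$ class sizes. Theorem~\ref{thm:prod} gives $\nu(k)=(1+O(1/k))(2k+3)^k$ when $2k+3$ is prime. With Bertrand's postulate it gives $\log\nu(k)=k\log k+O(k)$ for all $k$. So a degree with at most $n$ distinct prime divisors needs $(1+o(1))\log n/\log\log n$ class sizes in the worst case. We do not decide whether $\nu(1)=6$, and we do not extend the positive results to nonsolvable groups.

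Earlier positive results for solvable groups mostly treat one prime at a time. Isaacs, Keller, Meierfrankenfeld and Moret\'o \cite[Corollary~D]{IKMM} showed that the $p$-part of $\chi(1)$ divides the cube of a class size. Marchi \cite{Marchi} removed the cube for groups of odd order, and proved the conjecture for metanilpotent groups of odd order $p^aq^b$. The use of fixed spaces in this problem comes from \cite{IKMM}, and averages of their dimensions were bounded by Guralnick and Mar\'oti \cite{GM}. Our examples are obtained by varying the parameters in the construction of \cite{Riad}. Most of the work lies in the matching bounds, which come from a second moment estimate.

\section{The construction}

\subsection{Primes}

Fix a prime $\ell\ge5$ and an integer $m\ge2$, and put
\[
d=\frac{\ell-1}{2},\qquad n=\frac{\ell^m-1}{\ell-1}.
\]
Choose distinct odd primes $p_1,\dots,p_n$ that are primitive roots modulo $\ell$. By the prime number theorem for arithmetic progressions, they can all be taken in $(x,2x]$ once $x$ is large enough.

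\subsection{An automorphism of order $\ell$}

\begin{lemma}\label{lem:aut}
If the odd prime $p$ is a primitive root modulo $\ell$, then some extraspecial group $E$ of order $p^{2d+1}$ has an automorphism of order $\ell$ that is trivial on $Z(E)$ and irreducible on $E/Z(E)$.
\end{lemma}

\begin{proof}
We follow the case $\ell=5$ in \cite{Riad}. On $F=\F_{p^{2d}}$ write $\bar u=u^{p^d}$, and take $\gamma\ne0$ with $\bar\gamma=-\gamma$. The form $B(u,v)=\Tr_{F/\F_p}(\gamma u\bar v)$ is alternating and nondegenerate. Hence the rule
\[
(u,a)(v,b)=\bigl(u+v,\ a+b+\tfrac12B(u,v)\bigr)
\]
makes $E=F\times\F_p$ an extraspecial group. Take $\sigma\in F^\times$ of order $\ell$. From $p^d\equiv-1\pmod\ell$ we get $\sigma\bar\sigma=1$, so $(u,a)\mapsto(\sigma u,a)$ is an automorphism. It is irreducible on $E/Z(E)\cong F$ because $\F_p[\sigma]=F$.
\end{proof}

\subsection{The group and the character}

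Let $A$ be elementary abelian of order $\ell^m$, with maximal subgroups $K_1,\dots,K_n$. Apply Lemma~\ref{lem:aut} to $p_j$ to obtain $E_j$, and let a generator of $A/K_j$ act on $E_j$ by the automorphism found there. Set
\[
N=E_1\times\cdots\times E_n,\qquad G=N\rtimes A.
\]
This group is solvable of odd order, and $Z(N)\le Z(G)$. Choose a faithful $\theta_j\in\Irr(E_j)$. It has degree $p_j^d$ and vanishes off $Z(E_j)$, so it is $A$-invariant. By \cite[Corollary~8.16]{Isaacs}, the character $\theta_1\times\cdots\times\theta_n$ has an extension $\chi\in\Irr(G)$. Its degree is $(p_1\cdots p_n)^d$.

\begin{claim}\label{cl:prim}
No proper subgroup of $G$ has a character inducing $\chi$.
\end{claim}

\begin{proof}
Let $\chi$ be induced from $H\le G$.

(i) The index $|G:H|$ divides $\chi(1)$, which is prime to $\ell$, so $HN=G$. Since $\chi$ has no zeros on $Z(G)$, we also have $Z(N)\le H$.

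(ii) The index $|E_j:H\cap E_j|$ is the $p_j$-part of $|G:H|$, so it is at most $p_j^d$. Thus $H\cap E_j$ properly contains $Z(E_j)$. It is normalized by $H$ and by $N$, hence by $A$, and irreducibility gives $E_j\le H$. This holds for all $j$, so $H=G$.
\end{proof}

\begin{claim}\label{cl:class}
If $g\in NK_j$, then $v_{p_j}(|g^G|)\le1$.
\end{claim}

\begin{proof}
As $E_j$ is a normal Sylow subgroup, the $p_j$-part of $|g^G|$ is $|E_j:C_{E_j}(g)|$. The element $g$ induces an inner automorphism of the extraspecial group $E_j$, so this index is at most $p_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prod}(a)]
Take $m=k+1$. Any $k$ elements of $G$ lie in a common subgroup $NK_j$. By Claim~\ref{cl:class}, the product of their class sizes is not divisible by $p_j^{k+1}$. But $p_j^{k+1}$ divides $\chi(1)$, since $d\ge k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gcd}(c)]
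Take $\ell=5$, so that $d=2$ and $\Omega(\chi(1))=2n=(5^m-1)/2$. Every element of $A$ lies in at least $(5^{m-1}-1)/4=(n-1)/5$ of the $K_j$. By Claim~\ref{cl:class}, every $R(g)$ is divisible by at least $(n-1)/5=(\Omega(\chi(1))-2)/10$ of the primes $p_j$. If all the $p_j$ lie in $(x,2x]$, then
\[
\frac{\log R(g)}{\log\chi(1)}\ge\frac{n-1}{10n}\cdot\frac{\log x}{\log 2x}.
\]
The right side exceeds $1/10-\varepsilon$ if first $m$ and then $x$ are chosen large.
\end{proof}

\section{The module of a primitive character}

From now on $G$ is any solvable group and $\chi\in\Irr(G)$ is primitive. We write $\Av f$ for the mean of a function $f$ on $G$, and $a_+=\max\{a,0\}$.

\subsection{A tensor decomposition}

The material in this subsection is known; see \cite{FT} and \cite[Section~3]{Wilde}. Fix a chief series $1=G_0<\dots<G_n=G$ and put $V_i=G_i/G_{i-1}$. By primitivity, $\chi_{G_i}$ is a multiple of a $G$-invariant $\theta_i\in\Irr(G_i)$. By the going-down theorem \cite[Theorem~6.18]{Isaacs}, the ratio $e_i=\theta_i(1)/\theta_{i-1}(1)$ is $1$ or $|V_i|^{1/2}$.

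Let $P_i$ be a projective representation of $G$ associated with $\theta_i$, as in \cite[Theorem~11.2]{Isaacs}. Choose bases successively so that $P_i=P_{i-1}\otimes1$ on $G_{i-1}$. Schur's lemma gives $P_i=P_{i-1}\otimes Q_i$ on $G$. Here $Q_i$ is a projective representation of degree $e_i$ that is scalar on $G_{i-1}$ and irreducible on $G_i$.

Lift each $Q_i$ to an ordinary representation of a Schur cover $\tilde G$, with character $\rho_i$. On $\tilde G$, the character $\chi$ is still primitive, and it is $\rho_1\cdots\rho_n$ times a linear character. Multiplying an induced character by any character gives a character induced from the same subgroup. Hence \emph{the product of any subfamily of the $\rho_i$ is irreducible and primitive}. For $g\in G$ we write $Q_i(g)$ and $\rho_i(g)$ for the values at a preimage of $g$. They are defined up to roots of unity.

Fix a prime $p$ with $d=v_p(\chi(1))\ge1$, and let $I$ be the set of $i$ with $p\mid e_i$. Let $i\in I$. The $e_i^2$ matrices $Q_i(v)$, one for each $v\in V_i$, span the full matrix algebra, so they are a basis of it. Their commutators are scalars, and define a nondegenerate $G$-invariant alternating form on the $\F_p$-space $V_i$.

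Conjugation by $Q_i(g)$ permutes this basis up to scalars. For $v\in C_{V_i}(g)$ it multiplies $Q_i(v)$ by the scalar $\mu_{i,g}(v)=[Q_i(v),Q_i(g)]$, and $\mu_{i,g}$ is a linear character of $C_{V_i}(g)$. Taking the trace of the conjugation gives
\begin{equation}\label{eq:rho}
|\rho_i(g)|^2=\begin{cases}|C_{V_i}(g)|&\text{if }\mu_{i,g}=1,\\0&\text{otherwise.}\end{cases}
\end{equation}
If $g$ centralizes $V_i$, then by nondegeneracy there is a unique $v\in V_i$ such that $Q_i(g)$ and $Q_i(v)$ induce the same conjugation, that is, are proportional. Putting $\pi_i(g)=v$ defines a $G$-equivariant homomorphism
\[
\pi_i\colon C_G(V_i)\to V_i
\]
that extends the natural map $G_i\to V_i$.

Finally, put
\[
V=\bigoplus_{i\in I}V_i,\qquad X(g)=\dim C_V(g)-d,\qquad \xi=\prod_{i\in I}|\rho_i|^2.
\]
Then $V$ is a completely reducible symplectic $\F_pG$-module of dimension $2d$. The function $\xi$ is a character of $G$ with $\Av\xi=1$. By \eqref{eq:rho}, $\xi(g)$ is either $0$ or $p^{d+X(g)}$.

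\subsection{Class sizes}

\begin{lemma}\label{lem:class}
For all $g\in G$ we have $v_p(|g^G|)\ge d-X(g)$. The inequality is strict if $\xi(g)=0$.
\end{lemma}

\begin{proof}
(i) Let $D_i$ be the image of $C_{G_i}(g)$ in $V_i$. Then $|g^G|=\prod_{i=1}^n|V_i:D_i|$ and $D_i\le C_{V_i}(g)$. This gives the inequality, and shows that it is strict if $D_i<C_{V_i}(g)$ for some $i\in I$.

(ii) Let $\xi(g)=0$, and take the least $i\in I$ with $\rho_i(g)=0$. Suppose that $D_i=C_{V_i}(g)$. By \eqref{eq:rho} there is a $p$-element $c\in C_{G_i}(g)$ with $[Q_i(c),Q_i(g)]\ne1$. Since $c$ and $g$ commute in $G$, each $[Q_j(c),Q_j(g)]$ is a scalar $\zeta_j$. Since $\chi$ is a character of $G$ itself, $\zeta_1\cdots\zeta_n=1$.

(iii) Each $\zeta_j$ has $p$-power order, and $\zeta_j^{e_j}=1$ by taking determinants. So $\zeta_j=1$ for $j\notin I$. For $j>i$ the matrix $Q_j(c)$ is scalar, so $\zeta_j=1$. For $j\in I$ with $j<i$, the matrix $Q_j(g)$ has nonzero trace and is conjugate to $\zeta_jQ_j(g)$, so again $\zeta_j=1$. Hence $\zeta_i=1$, contrary to the choice of $c$.
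\end{proof}

\subsection{Multiplicities}

For an irreducible $\Fb G$-module $U$, let $m_U$ be its multiplicity in $V\otimes\Fb$. The next lemma is in the spirit of the admissibility condition of \cite{FT}; for odd order compare \cite[Theorem~F]{Wilde}.

\begin{lemma}\label{lem:mult}
We have $m_U\le\dim U$, and $m_U=0$ if $U$ is trivial. Consequently $|G:C_G(V)|\ge2d+1$.
\end{lemma}

\begin{proof}
(i) Let $W=V_i$ with $i\in I$, and let $L$ be the finite field $\operatorname{End}_G(W)$. Then $W\otimes\Fb$ is a direct sum of distinct Galois conjugate irreducible modules of dimension $\dim_LW$, and each of them determines $W$. They are nontrivial because $\dim W\ge2$. So we must show that $J=\{j\in I:V_j\cong W\}$ has at most $\dim_LW$ elements.

(ii) Let $M$ be the orthogonal sum of the $V_j$ with $j\in J$, and let $\pi=(\pi_j)_{j\in J}\colon C_G(W)\to M$. This map is onto, because $\pi_j(G_j)=V_j$ and $\pi_{j'}(G_j)=0$ for $j'>j$. Suppose that $M_0$ is a nonzero totally isotropic submodule of $M$. Then $\bigotimes_{j\in J}Q_j$ represents the normal subgroup $\pi^{-1}(M_0)$ by commuting matrices that are not all scalar. This is impossible in a primitive representation. So no such $M_0$ exists.

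(iii) Identify each $V_j$, $j\in J$, with $W$, and let $B$ be the form on $W$. The equation $B(au,v)=B(u,\bar av)$ defines an automorphism $a\mapsto\bar a$ of $L$ of order at most $2$. The form on $V_j$ is $B(b_ju,v)$ for some $b_j=\bar b_j\in L^\times$. If $\sum_jb_ja_j\bar a_j=0$ with $a_j\in L$, then the submodule $\{(a_jw)_j:w\in W\}$ is totally isotropic. By (ii), this equation has only the zero solution.

(iv) Over a finite field, a Hermitian form in two variables and a quadratic form in three variables have nontrivial zeros. Hence $|J|\le2$, and $|J|=1$ if $a\mapsto\bar a$ is nontrivial. If $\dim_LW=1$, this automorphism is nontrivial. Otherwise each element of $G$ would act as a scalar $a$ with $a^2=a\bar a=1$, and $W$ would be reducible. This proves $|J|\le\dim_LW$.

(v) The squares of the dimensions of the irreducible modules of $G/C_G(V)$ over $\Fb$ sum to at most $|G:C_G(V)|$. This sum is at least $1+\sum_Um_U\dim U=1+2d$.
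\end{proof}

\section{Two lemmas on fixed spaces}

For an $\Fb G$-module $U$ put
\[
h_U(g)=2\dim C_U(g)-\dim U.
\]
If $U$ is induced from a module $U_0$ of a subgroup, then
\begin{equation}\label{eq:ind}
h_U\le(h_{U_0})^G,
\end{equation}
where the right side is the induced class function. Indeed, $g$ permutes the translates of $U_0$, and on the sum of a cycle of at least two translates it fixes a subspace of at most half the dimension.

Call an irreducible $U$ \emph{tame} if $p\ge5$ or if $U$ is monomial, that is, induced from a module of dimension one.

\begin{lemma}\label{lem:tame}
If $U$ is tame, then its Brauer character has a lift $\varphi_U\in\Irr(G)$ with $h_U\le\re\varphi_U$ on all of $G$.
\end{lemma}

\begin{proof}
(i) Suppose that $U$ is induced from a one-dimensional module $U_0$. Let $\lambda$ be the complex linear character of $p'$-order lifting $U_0$. Then $h_{U_0}\le\re\lambda$. The character $\lambda^G$ lifts the Brauer character of $U$, so it is irreducible, and \eqref{eq:ind} finishes this case.

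(ii) Let $p\ge5$. Isaacs \cite{Lift} proved that every irreducible Brauer character of a $p$-solvable group has an irreducible lift with values in a field generated by roots of unity of $p'$-order. Let $\varphi_U$ be such a lift. Let $K$ be the maximal unramified extension of $\mathbb{Q}_p$ and $\mathcal O$ its valuation ring, so that $\mathcal O/p\mathcal O=\Fb$. We identify the $p'$-roots of unity in $\mathbb{C}$ and in $K$ compatibly with the definition of Brauer characters. The Brauer group of $K$ is trivial \cite[Chapter~X, \S7]{Serre}. Hence $\varphi_U$ is afforded by an $\mathcal OG$-lattice $M$, and $M/pM\cong U$.

(iii) Fix $g\in G$. Filter $M$ by $\langle g\rangle$-sublattices whose successive quotients $M_j$ are torsion-free and irreducible over $K$. Then $h_U(g)\le\sum_jh_{M_j/pM_j}(g)$, and $\varphi_U(g)$ is the sum of the traces of $g$ on the $M_j$. On a given $M_j$, the element $g$ acts as $\epsilon\zeta$, where $\epsilon\in\mathcal O$ is a $p'$-root of unity and $\zeta$ has order $p^a$ for some $a\ge0$. The ring $\mathcal O[\zeta]$ is a discrete valuation ring, so $M_j\cong\mathcal O[\zeta]$. Thus $g$ acts on $M_j/pM_j$ as a single Jordan block.

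(iv) If $a=0$, the trace is $\epsilon$, while $h_{M_j/pM_j}(g)$ is $1$ for $\epsilon=1$ and $-1$ otherwise. If $a\ge1$, the trace is $-\epsilon$ or $0$, while $h_{M_j/pM_j}(g)\le2-(p-1)\le-2$. In each case $h_{M_j/pM_j}(g)$ is at most the real part of the trace. Now sum over $j$.
\end{proof}

For the remaining modules a first moment bound will be enough.

\begin{lemma}\label{lem:wild}
If $U$ is irreducible and not monomial, then $\Av(h_U)_+\le\frac1{20}\dim U$.
\end{lemma}

\begin{proof}
The module $U$ is induced from a primitive module of dimension greater than one, and induction of class functions preserves means. By \eqref{eq:ind} we may therefore assume, within this proof, that $U$ is primitive and faithful. Put $u=h_U/\dim U$, and call $x\in G$ \emph{large} if $u(x)>0$. For all $x,y\in G$,
\begin{equation}\label{eq:meet}
\dim\bigl(C_U(x)\cap C_U(y)\bigr)\ge\tfrac12\bigl(u(x)+u(y)\bigr)\dim U.
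\end{equation}
So a subgroup generated by two large elements contains no scalar other than $1$.

(i) Every abelian normal subgroup of $G$ lies in the group $Z=Z(G)$ of scalars. Let $W=N/Z$ be a chief factor of $G$, of exponent $r$. Then $Z(N)=Z$, so commutators give a nondegenerate invariant alternating form $(\ ,\ )$ on $W$. Thus $|W|=e^2$ for a power $e\ge r$ of $r$, and $|N|\ge re^2$. An element of $N\setminus Z$ is conjugate to its multiples by all $r$ scalars of order dividing $r$. Hence $\dim C_U(a)\le\frac1r\dim U$ whenever $1\ne a\in N$.

(ii) Let $x$ be large and put $s=|W:C_W(x)|$. Distinct large elements are distinct modulo $Z$. So each large $y\in xN$ centralizes the preimage of $C_W(y)=C_W(x)$ in $N$. Therefore $x^{-1}y$ maps into $C_W(x)^\perp$, and $xN$ contains at most $s$ large elements. If $s>1$, each of them, say $y$, has an $N$-conjugate $y'\ne y$. Applying (i) to $y^{-1}y'$ and using \eqref{eq:meet} gives $u(y)\le1/r$. Hence the mean of $u_+$ on $xN$ is at most
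\begin{equation}\label{eq:coset}
\frac{\max\{1,s/r\}}{re^2}.
\end{equation}

(iii) Keep $x$ large. For $a\in N$ put $c=x^{-1}x^a=(a^x)^{-1}a$. The scalars $c^r$ and $[c,c^x]$ lie in $\langle x,x^a\rangle$, so they are trivial. If $r=2$, then $(a^x)^2=a^2$, and $c^2=1$ says that $[a,a^x]=1$. If $s=e^2$, then $cZ$ runs over $W$ as $a$ varies. In either case
\[
(w,w^x)=0\qquad\text{for all }w\in W.
\]
Polarizing gives $(v,w^x)=(v,w^{x^{-1}})$ for all $v,w$. So $x^2$ acts trivially on $W$ whenever $r=2$ or $s=e^2$.

(iv) The group $A=G/C_G(W)$ is irreducible on $W$ and $\dim W\ge2$, so $A$ has exponent greater than $2$. If $r\ge5$, then \eqref{eq:coset} is at most $1/r^2\le1/25$, and we are done.

(v) Let $r=3$. If $s<e^2$, then \eqref{eq:coset} is at most $1/27$. If $s=e^2$, it equals $1/9$, and $x$ acts as $-1$ by (iii). So we may assume that $-1\in A$. If $|A|\ge6$, then
\[
\Av u_+\le\frac56\cdot\frac1{27}+\frac16\cdot\frac19=\frac4{81}<\frac1{20}.
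\]
Otherwise $A$ is cyclic of order $4$. Its generators square to $-1$, so they have no nonzero fixed vectors, and by (iii) they are not images of large elements. Then $\Av u_+\le\frac14(\frac1{27}+\frac19)=\frac1{27}$.

(vi) Let $r=2$. A large $x$ satisfies $(x-1)^2=0$ on $W$, so $s\le e$ and \eqref{eq:coset} is at most $1/(4e)$. If $e=2$, then $(w,w^x)=0$ forces $w^x=w$. Only the identity of $A$ then contributes, and $\Av u_+\le\frac13\cdot\frac18$. If $e\ge4$, we use the standard fact that at most three quarters of the elements of a group of exponent greater than $2$ have square $1$. It gives $\Av u_+\le\frac34\cdot\frac1{16}<\frac1{20}$.
\end{proof}

\section{Two claims on averages}

Keep $p$, $d$, $V$, $X$ and $\xi$ as in Section~2, and put
\[
\delta_p(g)=v_p(R(g))=\bigl(d-v_p(|g^G|)\bigr)_+,\qquad S=\{g\in G:X(g)\ge1,\ \xi(g)\ne0\}.
\]
With $\mathbf 1_S$ denoting the indicator function, Lemma~\ref{lem:class} and the values of $\xi$ give
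\begin{equation}\label{eq:delta}
\delta_p\le(X-1)_++\mathbf 1_S,\qquad \mathbf 1_S\le p^{-d-1}\xi.
\end{equation}

Tameness is preserved by Galois conjugation. So $V=T\oplus T'$, where $T$ is the sum of those $V_i$ whose constituents over $\Fb$ are tame, and $T'$ has no tame constituent. Write $\dim T=2t$, and put
\[
X_T(g)=\dim C_T(g)-t,\qquad X'=X-X_T,\qquad Y=\re\sum_{U\text{ tame}}m_U\varphi_U.
\]
The number $t$ and the values of $X_T$ are integers. The $\varphi_U$ that occur in $Y$ are distinct and nontrivial, so Lemmas~\ref{lem:mult} and~\ref{lem:tame} give
\begin{equation}\label{eq:Y}
2X_T\le Y,\qquad|Y|\le2t,\qquad\Av Y=0,\qquad\Av(Y^2)\le\sum_{U\text{ tame}}m_U^2\le2t.
\end{equation}
Lemma~\ref{lem:wild} gives $\Av X'_+\le(d-t)/20$.

Call a real class function \emph{positive definite} if it is a combination of irreducible characters with nonnegative coefficients. Such functions have nonnegative mean and are closed under sums and products. They include $Y$, $\xi$ and the indicator functions of normal subgroups. A \emph{weight} is a class function $w$ such that $0\le w\le2$, $\Av w=1$ and $1-w$ is positive definite. The constant $1$ is a weight. For a weight $w$ and a positive definite $f$,
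\begin{equation}\label{eq:weight}
\Av(wf)=\Av f-\Av\bigl((1-w)f\bigr)\le\Av f.
\end{equation}
Since $(X-1)_+\le(X_T-1)_++X'_+$ and $w\le2$, we obtain from \eqref{eq:delta} that
\begin{equation}\label{eq:split}
\Av(w\delta_p)\le\Av\bigl(w\,(X_T-1)_+\bigr)+\frac{d-t}{10}+p^{-d-1}.
\end{equation}

\begin{claim}\label{cl:all}
Every weight $w$ satisfies $\Av(w\delta_p)\le d/10+p^{-4}$. If $d=1$, then $\Av(w\delta_p)\le1/(3p^2)$.
\end{claim}

\begin{proof}
(i) We first show that
\begin{equation}\label{eq:tenth}
\Av\bigl(w\,(X_T-1)_+\bigr)\le t/10.
\end{equation}
For $t\le1$ the left side is zero. By \eqref{eq:Y} and \eqref{eq:weight}, $\Av(w(Y+1)^2)\le2t+1$. For $t=2$ we have $(X_T-1)_+\le(Y+1)^2/25$, which gives \eqref{eq:tenth}. For $t\ge3$, note that every integer $x$ satisfies
\[
2(2x+1)^2-49(x-1)=(x-3)(8x-17)\ge0.
\]
Thus $(X_T-1)_+\le\frac2{49}(Y+1)^2$, and $\frac2{49}(2t+1)\le t/10$.

(ii) For $d\ge3$, the claim follows from \eqref{eq:split} and \eqref{eq:tenth}.

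(iii) Let $d=2$ and $H=G/C_G(V)$. Now $(X-1)_+$ is the indicator function of $C_G(V)$, so
\[
\Av(w\delta_p)\le\frac1{|H|}+\Av(w\mathbf 1_S).
\]
By Lemma~\ref{lem:mult}, $|H|\ge5$. If $X$ never takes the value $1$, then $\mathbf 1_S\le p^{-4}\xi$ and we are done. Otherwise some element of $H$ has a hyperplane as its fixed space. It has determinant $1$, so it is a transvection, of order $p$. Complete reducibility gives $O_p(H)=1$, so $H$ is not nilpotent. If $|H|<10$, then $H\cong S_3$ and $p=2$. But then $V$ is a sum of two isomorphic modules and all fixed spaces have even dimension, a contradiction. Hence $\Av(w\delta_p)\le\frac1{10}+p^{-3}\le\frac15+p^{-4}$.

(iv) Let $d=1$, so that $I=\{i\}$. Then $\delta_p\le\mathbf 1_S$, and $S$ consists of the $g$ with $|\rho_i(g)|=p$. So $S=\ker\pi_i$, a normal subgroup of index $p^2|G:C_G(V)|\ge3p^2$. By \eqref{eq:weight}, $\Av(w\delta_p)\le1/(3p^2)<1/10$.
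\end{proof}

Claim~\ref{cl:all} holds for all weights, so we are free to choose the weight to suit one prime.

\begin{claim}\label{cl:one}
Suppose that $d\ge4$, or that $d\ge2$ and $p\ge5$. Then some weight $w$ satisfies
\[
\Av(w\delta_p)\le\frac{d-2}{10}+p^{-d-1}.
\]
\end{claim}

\begin{proof}
(i) Let $t\ge2$. By \eqref{eq:Y}, $w=1-Y/(2t)$ is a weight, and $w\le1-2/t$ wherever $X_T\ge2$. Using \eqref{eq:tenth} for the constant weight, we get
\[
\Av\bigl(w\,(X_T-1)_+\bigr)\le\Bigl(1-\frac2t\Bigr)\frac t{10}=\frac{t-2}{10}.
\]
Now apply \eqref{eq:split}.

(ii) Let $t\le1$. Then $t<d$, so $p\le3$ and $d\ge4$. Here $(X-1)_+\le X'_+$, which has mean at most $d/20\le(d-2)/10$. By \eqref{eq:delta} we can take $w=1$.
\end{proof}

\section{The bounds}

\subsection{One class}

\begin{proof}[Proof of Theorem~\ref{thm:gcd}(a) and (b)]
We have $\Omega(R)=\sum_p\delta_p$ and $\log R=\sum_p\delta_p\log p$, summed over the primes dividing $\chi(1)$.

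(i) Suppose that no prime satisfies the hypothesis of Claim~\ref{cl:one}. Then $2$ and $3$ have exponent at most $3$ in $\chi(1)$, and every other prime has exponent at most $1$. By Claim~\ref{cl:all},
\[
\Av\Omega(R)\le\frac6{10}+\frac1{16}+\frac1{81}+\sum_{a\ge5}\frac1{3a^2}<1.
\]
So $R(g)=1$ for some $g$, and both statements hold.

(ii) Otherwise let $q$ be such a prime and $w$ the weight given by Claim~\ref{cl:one}. The last term in that claim is at most $q^{-4}+1/125$. Apply Claim~\ref{cl:all} with the same $w$ at every other prime. Since $\sum_{a\ge2}a^{-4}<0.083$,
\[
\Av\bigl(w\,\Omega(R)\bigr)\le\frac{\Omega(\chi(1))-2}{10}+0.083+0.008<\frac{\Omega(\chi(1))-1}{10}.
\]
As $w\ge0$ and $\Av w=1$, some $g$ has $10\,\Omega(R(g))<\Omega(\chi(1))-1$. Both sides are integers, so (b) follows.

(iii) In the same way, since $\sum_{a\ge2}a^{-4}\log a<0.07$,
\[
\Av(w\log R)\le\frac{\log\chi(1)}{10}-\Bigl(\frac15-\frac1{125}\Bigr)\log q+0.07<\frac{\log\chi(1)}{10}.
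\]
So $R(g)<\chi(1)^{1/10}$ for some $g$, which gives (a).
\end{proof}

\subsection{Several classes}

\begin{proof}[Proof of Theorem~\ref{thm:prod}(b)]
Choose $g_1,\dots,g_k\in G$ uniformly and independently. Call a prime $p$ with $d=v_p(\chi(1))\ge1$ \emph{bad} if $\sum_jv_p(|g_j^G|)\le d-1$. We show that with positive probability no prime is bad.

(i) Let $p\le3$. By Claim~\ref{cl:all}, $\Av\delta_p\le(d+1)/10$. If $k=2$ and $p$ is bad, then $\delta_p(g_1)+\delta_p(g_2)\ge d+1$. By Markov's inequality this has probability at most $\beta_2=1/5$. If $k\ge3$ and $p$ is bad, then $\delta_p(g_j)\ge(d+1)/2$ for all but at most one $j$. These $k$ events are independent and each has probability at most $1/5$. So $p$ is bad with probability at most $\beta_k=(4k+1)5^{-k}$.

(ii) Let $p\ge5$, so that $T=V$. Consider the event that $p$ is bad and $\xi(g_j)=0$ for all $j$. Put $c_j=d-X(g_j)\ge0$ and $D=2d+1$. On this event Lemma~\ref{lem:class} gives $\sum_jc_j\le d-1-k$, so the event is empty unless $D\ge2k+3$. By \eqref{eq:Y} we have $Y(g_j)+1\ge D-2c_j>0$, and therefore
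\[
\prod_j\bigl(Y(g_j)+1\bigr)\ge D^k\Bigl(1-\frac2D\sum_jc_j\Bigr)\ge D^{k-1}(2k+3).
\]
The expectation of $\prod_j(Y(g_j)+1)^2$ is at most $D^k$, by \eqref{eq:Y} and independence. So the event has probability at most
\[
D^{2-k}(2k+3)^{-2}\le(2k+3)^{-k}.
\]

(iii) Again let $p\ge5$, and fix a set $J\subseteq\{1,\dots,k\}$ of size $a\ge1$. Consider the event that $p$ is bad and $J=\{j:\xi(g_j)\ne0\}$. By Lemma~\ref{lem:class}, on this event $g_j\in S$ for $j\in J$, and $p$ divides $|g_j^G|$ for $j\notin J$. The latter forces $k-a\le d-1$, and hence
\[
a(d+1)\ge a(k-a+2)\ge k+1.
\]
By \eqref{eq:delta}, $S$ has density at most $p^{-d-1}$, so the event has probability at most $p^{-k-1}$. We have $\sum_{p\ge5}p^{-3}<0.015$. Thus the sum of these probabilities over all $J$ and all $p\ge5$ is at most $2^k\,5^{2-k}\cdot0.015=\frac38(2/5)^k$.

(iv) Altogether, the probability that some prime is bad is at most
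\[
\frac{\omega(\chi(1))}{(2k+3)^k}+\eta_k,\qquad\text{where }\eta_k=2\beta_k+\frac38\Bigl(\frac25\Bigr)^k.
\]
Here $\eta_2=0.46$ and $\eta_3=0.232$, and $2^k\eta_k$ decreases for $k\ge3$. So $\eta_k<2^{1-k}$ for all $k\ge2$. By the hypothesis on $\omega(\chi(1))$, the probability is less than $1$.
\end{proof}

With the examples of Section~1, this completes the proofs of Theorems~\ref{thm:gcd} and~\ref{thm:prod}.

\begin{thebibliography}{99}

\bibitem{FT}
P.~A. Ferguson and A.~Turull, \emph{Prime characters and factorizations of quasi-primitive characters}, Math. Z. \textbf{190} (1985), 583--604.

\bibitem{GM}
R.~M. Guralnick and A.~Mar\'oti, \emph{Average dimension of fixed point spaces with applications}, Adv. Math. \textbf{226} (2011), 298--308.

\bibitem{Lift}
I.~M. Isaacs, \emph{Lifting Brauer characters of $p$-solvable groups}, Pacific J. Math. \textbf{53} (1974), 171--188.

\bibitem{Isaacs}
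I.~M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, New York, 1976.

\bibitem{IKMM}
I.~M. Isaacs, T.~M. Keller, U.~Meierfrankenfeld and A.~Moret\'o, \emph{Fixed point spaces, primitive character degrees and conjugacy class sizes}, Proc. Amer. Math. Soc. \textbf{134} (2006), 3123--3130.

\bibitem{Marchi}
C.~Marchi, \emph{Primitive characters of odd order groups}, arXiv:1906.11207.

\bibitem{Navarro}
G.~Navarro, \emph{Problems on characters: solvable groups}, Publ. Mat. \textbf{67} (2023), 173--198.

\bibitem{Serre}
J.-P. Serre, \emph{Local Fields}, Graduate Texts in Mathematics 67, Springer, New York, 1979.

\bibitem{Wilde}
T.~Wilde, \emph{Primitive characters and permutation characters of solvable groups}, arXiv:0709.1209.

\bibitem{Riad}
Youmbai Riad, \emph{A counterexample to Conjecture C}, arXiv:2611.39807.

\end{thebibliography}

\end{document}
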